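# Finite groups of outer automorphisms of lattices, without rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daura Serrano proved that if Γ is a lattice in a connected Lie group, then the finite subgroups of Out(Γ) and of Aut(Γ) have bounded order. We give a short proof that uses no rigidity theorem and treats lattices of all ranks alike. A congruence argument on traces handles the semisimple quotient, and an elementary induction handles the polycyclic kernel. We also give a short proof of his companion theorem on finite group actions on aspherical manifolds.

## 1. Introduction

A group is *Minkowski* if its finite subgroups have bounded order. We give a new proof of the following theorem.

**Theorem A** (Daura Serrano [DS, Theorem 1.9]). *If Γ is a lattice in a connected Lie group G, then Out(Γ) and Aut(Γ) are Minkowski.*

The lattice need not be cocompact, torsion-free or linear. The group G may have compact factors or infinite centre.

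### Previous work

Wehrfritz [We] proved that the outer automorphism group of a virtually polycyclic group is linear over ℤ. This settles the case of solvable G. Golota [Go, Theorem 1.7] proved that Out(Γ) is Minkowski for cocompact lattices in connected complex Lie groups, using Wehrfritz's theorem and the rigidity theorems of Mostow and Weil.

The only proof of the general case that I know is in [DS, §§2, 4–6]. It splits a finite-index subgroup of the semisimple quotient into irreducible lattices, and treats higher-rank, rank-one and Fuchsian factors separately. It uses:

- Mostow–Prasad–Margulis rigidity;
- Margulis superrigidity and the normal subgroup theorem;
- relative hyperbolicity of rank-one lattices;
- virtual torsion-freeness of Out for Fuchsian groups;
- linearity over ℤ of Aut and Out for virtually polycyclic groups;
- Malfait's cohomological exact sequences [Ma].

### What is new

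The proof below uses none of these results and does not decompose the lattice into irreducible factors. Rigidity serves to extend *all* automorphisms of a semisimple lattice Λ to the ambient group, which is more than the theorem needs. It suffices to extend those that represent torsion elements of some finite-index subgroup of Out(Λ). Reduction modulo two primes gives a subgroup whose torsion elements preserve traces, and an automorphism that preserves traces extends by linear algebra.

The argument proves a more general statement. By an *adjoint group* we mean the identity component $S=\operatorname{Aut}(\mathfrak s)^\circ\le \mathrm{GL}(\mathfrak s)$, where $\mathfrak s$ is a real semisimple Lie algebra, possibly zero. A subgroup of S is *Zariski dense* if its Zariski closure in $\mathrm{GL}(\mathfrak s)$ contains S.

**Theorem A′.** *Let*

$$1\to P\to\Gamma\to\Lambda\to1$$

*be exact, with Γ finitely generated and P virtually polycyclic. Suppose that Λ is a Zariski dense subgroup of an adjoint group S, and has finite index in its normalizer $N_S(\Lambda)$. Then Out(Γ) and Aut(Γ) are Minkowski.*

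Sections 2 and 3 prove Theorem A′. Section 4 checks, by the classical structure theory, that lattices satisfy its hypotheses. Section 5 is independent of these and proves the other principal theorem of [DS].

### Sources of the ideas

The use of two primes comes from the usual proof of Selberg's lemma [Al]. Controlling the torsion of Out through its action on characters is an idea of Bass and Lubotzky [BL]. Lemma 1 is an elementary version of that idea, proved here without character schemes. Lemma 4 starts from the usual description of automorphisms of an extension, which goes back to Wells [Wl]. Section 4 is standard and follows [GS] and [DS, §6].

### Elementary facts

We use the following facts without further comment.

Subgroups and extensions of Minkowski groups are Minkowski, and so are virtually torsion-free groups. The latter include $\mathrm{GL}_n(\mathbb Z)$ (Minkowski), finitely generated subgroups of $\mathrm{GL}_n(\mathbb R)$ (Selberg's lemma), and virtually polycyclic groups. Virtually polycyclic groups are closed under subgroups, quotients and extensions [Se, Chapter 1].

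An adjoint group S has trivial centre and finite index in $\operatorname{Aut}(\mathfrak s)$. Every Lie automorphism of S is conjugation by an element of $\operatorname{Aut}(\mathfrak s)$, namely its derivative.

## 2. The semisimple quotient

For $\Lambda\le\mathrm{GL}_n(\mathbb R)$, let $T(\Lambda)\le\operatorname{Out}(\Lambda)$ be the group of classes of automorphisms α such that $\operatorname{tr}\alpha(\gamma)=\operatorname{tr}\gamma$ for all $\gamma\in\Lambda$.

**Lemma 1.** *If $\Lambda\le\mathrm{GL}_n(\mathbb R)$ is finitely generated, then Out(Λ) has a finite-index subgroup U whose elements of finite order all lie in $T(\Lambda)$.*

*Proof.* We have $\Lambda\le\mathrm{GL}_n(\mathcal O)$ for a finitely generated subring $\mathcal O\subset\mathbb R$. By the Nullstellensatz over ℤ, the maximal ideals of $\mathcal O$ have finite residue fields and intersect in zero. In particular, at least two residue characteristics occur. For each maximal ideal $\mathfrak m$ the rings $\mathcal O/\mathfrak m^j$ are finite, and $\bigcap_j\mathfrak m^j=0$ by Krull's theorem. (See [Ei, §§4.5, 5.3].)

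Fix $\mathfrak m$, with residue characteristic p. For $j\ge1$ put

$$K_j=\{\gamma\in\Lambda:\ \alpha(\gamma)\equiv1 \bmod \mathfrak m^j\ \text{ for all }\alpha\in\operatorname{Aut}(\Lambda)\}.$$

This subgroup is characteristic. It has finite index because there are only finitely many homomorphisms $\Lambda\to\mathrm{GL}_n(\mathcal O/\mathfrak m^j)$. The quotient $K_1/K_j$ is a p-group, because the kernel of $\mathrm{GL}_n(\mathcal O/\mathfrak m^j)\to\mathrm{GL}_n(\mathcal O/\mathfrak m)$ is a finite p-group.

Since $K_1$ is finitely generated, the characteristic subgroup $\Phi=[K_1,K_1]K_1^p$ also has finite index in Λ. So the automorphisms acting trivially on $\Lambda/\Phi$ map onto a finite-index subgroup $U_p\le\operatorname{Out}(\Lambda)$.

*Claim: every element of $U_p$ of finite order prime to p lies in $T(\Lambda)$.*

Represent the element by an automorphism α acting trivially on $\Lambda/\Phi$. Fix j, and put $Q=\Lambda/K_j$ and $D=K_1/K_j$. Then α acts trivially on $Q/D$ and on $D/[D,D]D^p$.

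By Burnside's theorem, an automorphism of a finite p-group D that is trivial on $D/[D,D]D^p$ has p-power order [Ro, §5.3]. So some $\beta=\alpha^{p^a}$ acts trivially on both D and $Q/D$. For $x\in Q$ write $\beta(x)=xz$ with $z\in D$. Then $\beta^i(x)=xz^i$, so $\beta^{|D|}$ is trivial on Q.

Thus the order of the class of α in Out(Q) is a power of p. It is also prime to p, so α is inner on Q. Consequently

$$\operatorname{tr}\alpha(\gamma)\equiv\operatorname{tr}\gamma \pmod{\mathfrak m^j}\qquad\text{for all }\gamma\in\Lambda.$$

This holds for every j, which proves the claim.

Repeat the construction with a residue characteristic $\ell\ne p$, and put $U=U_p\cap U_\ell$. An element of U of finite order is a product of two of its powers, one of order prime to p and one of order prime to ℓ. Both lie in $T(\Lambda)$. ∎

**Lemma 2.** *Let Λ be a finitely generated Zariski dense subgroup of an adjoint group S, of finite index in $N_S(\Lambda)$. Then Out(Λ) is Minkowski.*

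*Proof.* By Lemma 1, a finite subgroup F of Out(Λ) satisfies $F\cap U\subset T(\Lambda)$. Hence

$$|F|\le[\operatorname{Out}(\Lambda):U]\cdot|T(\Lambda)|,$$

and it suffices to show that $T(\Lambda)$ is finite.

Let α preserve traces. By density, the Λ-invariant subspaces of $\mathfrak s$ are its ideals. So the representations $\gamma\mapsto\gamma$ and $\gamma\mapsto\alpha(\gamma)$, which have the same image, are both semisimple. In characteristic zero, finite-dimensional semisimple representations with equal characters are isomorphic [La, XVII, §3]. Hence α is conjugation by some $g\in\mathrm{GL}(\mathfrak s)$.

The element g normalizes the Zariski closure of Λ. This closure lies between S and $\operatorname{Aut}(\mathfrak s)$, so its identity component as a Lie group is S. Therefore g normalizes S, and α extends to a Lie automorphism of S. It follows that α is conjugation by an element of $N=N_{\operatorname{Aut}(\mathfrak s)}(\Lambda)$. So

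$$|T(\Lambda)|\le[N:\Lambda]\le[\operatorname{Aut}(\mathfrak s):S]\,[N_S(\Lambda):\Lambda]<\infty.\qquad∎$$

**Lemma 3.** *A Zariski dense subgroup Λ of an adjoint group S has no nontrivial virtually solvable normal subgroup.*

*Proof.* Let V be a virtually solvable normal subgroup. Its Zariski closure $\overline V\le\operatorname{Aut}(\mathfrak s)$ is virtually solvable, and is normalized by S by density. The Lie algebra of $\overline V$ is thus a solvable ideal of $\mathfrak s$, hence zero. So $\overline V$ is discrete, and the connected group S centralizes it. Therefore $V\le Z(S)=1$. ∎

## 3. The polycyclic kernel

**Lemma 4.** *Let Γ be finitely generated, and let A be a characteristic subgroup that is finite or isomorphic to $\mathbb Z^r$. If Out(Γ/A) is Minkowski, then so is Out(Γ).*

*Proof.* Let B be the group of automorphisms of Γ that induce the identity on Γ/A, and put $I=B\cap\operatorname{Inn}(\Gamma)$. The kernel of $\operatorname{Out}(\Gamma)\to\operatorname{Out}(\Gamma/A)$ is $B/I$, so we must show that $B/I$ is Minkowski.

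If $x_1,\dots,x_d$ generate Γ, the map

$$\delta:B\to A^d,\qquad \delta(\beta)=\big(\beta(x_i)x_i^{-1}\big)_i,$$

is injective. This settles the case of finite A.

Suppose $A\cong\mathbb Z^r$. Let E be the ring of endomorphisms of A that commute with the conjugation action of Γ. Its additive group is free of some finite rank e. For $\beta\in B$ and $g\in\Gamma$, the elements $\beta(g)$ and g act in the same way on A. Hence $\beta|_A\in E^\times$.

Conjugation on E therefore defines a homomorphism $B\to\mathrm{GL}_e(\mathbb Z)$, with kernel

$$B_0=\{\beta\in B:\ \beta|_A\text{ lies in the centre }Z(E)\}.$$

So $B/B_0$ is Minkowski. Moreover $I\le B_0$, by the definition of E. It now suffices to show that $B_0$ is polycyclic, since then $B_0/I$ is polycyclic and hence Minkowski.

Consider the restriction map $B_0\to Z(E)^\times$. On its kernel, δ is an injective homomorphism to $A^d$, so the kernel is finitely generated abelian. The target is also finitely generated abelian, by the easy half of Dirichlet's unit theorem: it is a discrete subgroup of $(Z(E)\otimes\mathbb R)^\times$, an abelian Lie group with finitely many components. Thus $B_0$ is polycyclic. ∎

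**Proof of Theorem A′.** By Lemma 3, P contains every virtually solvable normal subgroup of Γ. In particular, P is characteristic and contains $Z(\Gamma)$.

We prove that Out(Γ) is Minkowski by induction on the Hirsch length of P. If P is finite, apply Lemma 2 and then Lemma 4 with $A=P$.

If P is infinite, choose a torsion-free polycyclic characteristic subgroup of finite index in P. Let A be the last nontrivial term of its derived series. Then $A\cong\mathbb Z^r$ with $r\ge1$, and A is characteristic in Γ. The induction hypothesis applies to

$$1\to P/A\to\Gamma/A\to\Lambda\to1,$$

and Lemma 4 completes the step.

Finally, $\operatorname{Inn}(\Gamma)=\Gamma/Z(\Gamma)$ has the virtually polycyclic normal subgroup $P/Z(\Gamma)$, and the quotient is the finitely generated real linear group Λ. So Inn(Γ) is Minkowski. As Out(Γ) is Minkowski, so is Aut(Γ). ∎

## 4. Lattices: proof of Theorem A

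Let Γ be a lattice in a connected Lie group G with solvable radical R. Let $H\supset R$ be the closed connected normal subgroup such that $H/R$ is the product of the compact simple factors of $G/R$. Then $H/R$ is compact, and $G_1=G/H$ is semisimple without compact factors.

We use four standard facts.

1. **Finite generation.** Γ is finitely generated [GS, Corollary 1.6].
2. **Auslander and Wang.** The image $\Gamma_1$ of Γ in $G_1$ is a lattice [GS, Lemma 2.1]. For any discrete subgroup of G, the closure of its image in $G/R$ has solvable identity component [Ra, 8.24].
3. **Borel density.** If Δ is a lattice in $G_1$, then $\operatorname{Ad}\Delta$ is Zariski dense in $\operatorname{Ad}G_1$ [Ra, Chapter V].
4. **Solvable groups.** Discrete subgroups of connected solvable Lie groups are polycyclic [Ra, 3.7–3.8].

The proof in [DS] also relies on these facts, the fourth in the case of lattices. None of them requires rigidity. In particular, finite generation is elementary for cocompact lattices and has a uniform geometric proof in general [Ge, GS].

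Put

$$S=\operatorname{Ad}G_1,\qquad \Lambda=\operatorname{Ad}\Gamma_1,\qquad P=\ker(\Gamma\to\Lambda).$$

By facts 1–3, Γ is finitely generated and Λ is Zariski dense in the adjoint group S. Two hypotheses of Theorem A′ remain.

*Λ has finite index in its normalizer.* Let Δ be any lattice in $G_1$. Its normalizer is closed, and the identity component of the normalizer centralizes the discrete group Δ. The Lie algebra of that component is fixed pointwise by $\operatorname{Ad}\Delta$, hence by S, and so is zero. The normalizer is therefore discrete. Comparing covolumes, it contains Δ with finite index.

Taking $\Delta=\Gamma_1$ shows that $\Gamma_1Z(G_1)$ is a lattice. Taking $\Delta=\Gamma_1Z(G_1)$ and dividing by $Z(G_1)$ gives $[N_S(\Lambda):\Lambda]<\infty$.

*P is virtually polycyclic.* Let L be the closure of the image of $\Gamma\cap H$ in the compact group $H/R$. Then $L^\circ$ has finite index in L, and it is solvable by fact 2. So a finite-index subgroup of $\Gamma\cap H$ lies in the preimage of $L^\circ$, which is a connected solvable Lie group. By fact 4, $\Gamma\cap H$ is virtually polycyclic.

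The quotient $P/(\Gamma\cap H)$ embeds in $Z(G_1)$. This centre is a quotient of $\pi_1(S)$, so it is finitely generated abelian. Hence P is virtually polycyclic.

Theorem A now follows from Theorem A′. ∎

## 5. The companion theorem on aspherical manifolds

A group is *Jordan* if its finite subgroups have abelian subgroups of bounded index. For a manifold M, let disc-sym(M) be the largest $r\ge0$ such that $(\mathbb Z/a)^r$ acts effectively on M for arbitrarily large a.

**Theorem B** ([DS, Theorem 1.6]). *Let M be a closed connected aspherical n-manifold with fundamental group π. Suppose that $Z=Z(\pi)$ is finitely generated, of rank k, and that Out(π) is Minkowski. Then:*

1. *Homeo(M) is Jordan.*
2. *$\operatorname{disc\text{-}sym}(M)\le k\le n$, and $\operatorname{disc\text{-}sym}(M)=n$ if and only if M is homeomorphic to $T^n$.*
3. *If $\chi(M)\ne0$, then M is almost asymmetric, that is, Homeo(M) is Minkowski.*
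4. *If Aut(π) is Minkowski, there is a constant c such that every finite group acting effectively on M has a subgroup of index at most c with at most c distinct point stabilizers.*

As in [DS], the starting point is an argument of Borel and Conner–Raymond (see [LR, §3.1]), which we include. The simplification is that direct counting replaces the Mann–Su theorem and the auxiliary lemmas on finite groups and actions used in [DS, §3].

We quote three results.

- **Smith's theorem.** A homeomorphism of prime order p of a contractible manifold has $\mathbb F_p$-acyclic fixed set, in Čech cohomology [Br, III.7].
- **Gottlieb's theorem.** A closed aspherical manifold with nonzero Euler characteristic has centreless fundamental group [Gt].
- **Homotopy tori.** A closed manifold homotopy equivalent to $T^n$ is homeomorphic to it. See [HW] for $n\ge5$, [FQ, §11.5] for $n=4$, and [Wa] with the Poincaré conjecture [MT] for $n=3$. As in [DS], this is needed only for the equality case of (2).

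*Proof.* We may assume $n\ge1$. Regard π as the deck group of the universal cover $\widetilde M$. It is torsion-free, so $Z\cong\mathbb Z^k$.

*The centralizer of π in $\operatorname{Homeo}(\widetilde M)$ is torsion-free.* Suppose that g centralizes π and has prime order p. For this step we may pass to a double cover and assume that M is orientable. The fixed set X of g is closed, π-invariant and $\mathbb F_p$-acyclic. Comparing the Cartan–Leray spectral sequences of $X\to X/\pi$ and $\widetilde M\to M$ shows that the restriction map

$$\mathbb F_p=\check H^n(M;\mathbb F_p)\to\check H^n(X/\pi;\mathbb F_p)$$

is an isomorphism. Since $g\ne1$, the set $X/\pi$ misses some point x of M. So the map factors through $\check H^n(M\smallsetminus\{x\};\mathbb F_p)=0$, a contradiction.

*A large abelian subgroup.* Let b bound the orders of the finite subgroups of Out(π). Let a finite group F act effectively on M. Write $\widetilde F$ for the group of all lifts of its elements to $\widetilde M$, and C for the centralizer of π in $\widetilde F$. Then

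$$K=\ker\big(F\to\operatorname{Out}(\pi)\big)\cong C/Z,\qquad [F:K]\le b.$$

As Z is central of finite index in C, the transfer $y\mapsto y^{|K|}$ is a homomorphism $C\to Z$ [Ro, §10.1]. It is injective because C is torsion-free. Thus K is abelian and is generated by at most k elements. This proves (1).

(2) If $F=(\mathbb Z/a)^r$, then $a^r\le b|K|\le ba^k$. Letting a tend to infinity gives $r\le k$. The n-manifold $\widetilde M/Z$ is homotopy equivalent to $T^k$, so $k\le n$.

If $\operatorname{disc\text{-}sym}(M)=n$, then $k=n$ and $H_n(\widetilde M/Z;\mathbb F_2)\ne0$. So $\widetilde M/Z$ is compact, and Z has finite index in π. The transfer embeds π in Z, so π is abelian and $\pi=Z\cong\mathbb Z^n$. Hence M is homeomorphic to $T^n$. Conversely, every $(\mathbb Z/a)^n$ acts effectively on $T^n$.

(3) By Gottlieb's theorem, $k=0$. So $K=1$ and $|F|\le b$.

(4) Let $b'$ bound the orders of the finite subgroups of Aut(π), and put $m=b'!$. A stabilizer $K_x$ lifts isomorphically to a subgroup of $\widetilde F$ fixing a point over x. This finite subgroup meets C trivially, so it embeds in Aut(π). Thus every $K_x$ lies in $\{y\in K:y^m=1\}$, a set with at most $m^k$ elements. So K has at most $2^{m^k}$ distinct stabilizers, and $c=\max(b,2^{m^k})$ works. ∎

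If π is isomorphic to a lattice in a connected Lie group, its centre lies in the virtually polycyclic group P of Section 4, and so is finitely generated. By Theorem A, all four parts of Theorem B then apply. This covers all closed aspherical locally homogeneous spaces considered in [DS].
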